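# Localization at completely resonant phases from a commuting compact operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of W. Liu's theorem that the almost Mathieu operator with $2\theta\in\alpha\mathbb Z+\mathbb Z$ has Anderson localization when $\ln|\lambda|>2\beta(\alpha)$, with decay rate at least $\ln|\lambda|-2\beta(\alpha)$. We write down an explicit family of compact operators that commute with the almost Mathieu operator and have no common null vector. Both the threshold and the decay rate come from the radius of convergence of one power series. The proof also gives pure point spectrum for some frequencies on the critical line $\ln|\lambda|=2\beta(\alpha)$.

## 1. Introduction

For real $\lambda,\theta$ and irrational $\alpha$, the almost Mathieu operator $H=H_{\lambda,\alpha,\theta}$ acts on $\ell^2(\mathbb Z)$ by
$$(H\phi)(k)=\phi(k+1)+\phi(k-1)+2\lambda\cos 2\pi(\theta+k\alpha)\,\phi(k).$$
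It has *Anderson localization* if it has an orthonormal basis of exponentially decaying eigenfunctions. Write $\|t\|=\operatorname{dist}(t,\mathbb Z)$ and
$$L=\ln|\lambda|,\qquad \beta=\beta(\alpha)=\limsup_{k\to\infty}\frac{-\ln\|k\alpha\|}{k}.$$
The phase $\theta$ is *completely resonant* if $2\theta\in\alpha\mathbb Z+\mathbb Z$. We give a new proof of the following theorem.

**Theorem 1** (Liu [11, Theorem 1.1]). *Let $2\theta\in\alpha\mathbb Z+\mathbb Z$, $\beta<\infty$ and $L>2\beta$. Then $H$ has Anderson localization, and every eigenfunction $\phi\in\ell^2(\mathbb Z)$ satisfies*
$$\limsup_{|k|\to\infty}\frac{\ln\big(|\phi(k)|^2+|\phi(k-1)|^2\big)}{2|k|}\le-(L-2\beta).\tag{1}$$

### Previous results

Localization in this regime was conjectured by Avila and Jitomirskaya [1]. Building on Jitomirskaya's method [8], localization at completely resonant phases was proved

- for Diophantine $\alpha$ and $L>0$ by Jitomirskaya, Koslover and Schulteis [9];
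- for $L>7\beta$ by Liu and Yuan [13];
- for $L>3\beta$ by Liu [10];
- for $L>2\beta$ by Liu [11].

Liu [12] recently showed that the spectrum is purely singular continuous for $0<L<2\beta$, so the threshold is sharp.

To my knowledge, [11] contains the only previous proof of Theorem 1. It works scale by scale along the continued fraction of $\alpha$. It uses Shnol's theorem, the formula for the Lyapunov exponent, Lagrange interpolation estimates, and a decay lemma for non-resonant sites from [10]. Its main part is a case analysis of the numerators and denominators of Green's functions at two kinds of resonant sites.

### What is new

The proof in Section 2 uses none of these tools and no result from the theory of quasiperiodic operators. It consists of a polynomial identity (Lemma 1), a density statement (Lemma 2), the spectral theorem for compact operators, and Cauchy's estimate. The same argument proves the following result, which appears to be new.

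**Theorem 2.** *Let $2\theta\in\alpha\mathbb Z+\mathbb Z$, $|\lambda|>1$ and*
$$\sum_{k\ge1}\frac{|\lambda|^{-k/2}}{k\,\|k\alpha\|}<\infty.\tag{2}$$
*Then $H$ has pure point spectrum.*

By the root test, (2) holds whenever $L>2\beta$. For each $|\lambda|>1$ it also holds for some $\alpha$ with $L=2\beta(\alpha)$ (Section 3), a case covered by neither [11] nor [12].

### Sources of the ideas

The model for the argument is Whittaker's integral equation for periodic Mathieu functions [16, Chapter XIX]. Our kernel is patterned on the kernels of Baxter operators for the periodic Toda chain [14] and its relativistic version [2, 6]. Lemma 1 is a two-particle identity of that known type. The use of Hilbert–Schmidt kernels to produce eigenbases of difference operators appears in work of Ruijsenaars [15]. For kernels symmetric in three variables, see [5]. The change of basis in Section 2.1 is a form of the chiral gauge, for which see [3]. The function $F$ below is Euler's $q$-exponential with $|q|=1$, studied by Hardy and Littlewood [7].

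The contribution here is the observation that, at completely resonant phases and under (2), these ingredients yield compact operators that commute with $H$ and have no common null vector. No result of the works just cited is used.

## 2. Proof of Theorems 1 and 2

Throughout this section we assume the hypotheses of Theorem 2, which follow from those of Theorem 1. Let $\mathbb T$ be the unit circle in $\mathbb C$, with normalized arc length $\nu$. Put
$$\omega=e^{i\pi\alpha}.$$
This is not a root of unity.

### 2.1. A change of basis

Write $2\theta=s\alpha+j$ with $s,j\in\mathbb Z$. Replacing $\lambda$ by $(-1)^j\lambda$, we may assume $j=0$. The potential at site $k$ is then $\lambda(\omega^n+\omega^{-n})$, where $n=2k+s$.

Define a real symmetric matrix $J$, acting on $\ell^2(\mathbb Z)$, by
$$(Ju)(n)=u(n+2)+u(n-2)+\lambda(\omega^n+\omega^{-n})\,u(n).$$
Setting $u(2k+s)=\phi(k)$, we identify $H$ with the restriction of $J$ to the invariant subspace $\ell^2(s+2\mathbb Z)$.

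The functions $e_n(x)=e^{i\pi\alpha n^2/4}x^n$, $n\in\mathbb Z$, form an orthonormal basis of $L^2(\mathbb T)$. They satisfy
$$e_n(\omega^{\pm1}x)=\omega^{\pm n}e_n(x),\qquad e_{n\pm2}(x)=\omega^{1\pm n}x^{\pm2}e_n(x).$$
Hence the bounded operator
$$(Df)(x)=(\lambda+\omega x^2)\,f(\omega x)+(\lambda+\omega x^{-2})\,f(x/\omega)$$
satisfies $De_n=e_{n+2}+e_{n-2}+\lambda(\omega^n+\omega^{-n})e_n$. That is, $J$ is the matrix of $D$ in the basis $(e_n)$.

### 2.2. The kernel

Fix $c\in\mathbb C$ with $c^2=-\omega/\lambda$, so that $|c|=e^{-L/2}<1$. Define
$$F(t)=\exp\left(\sum_{k\ge1}\frac{t^k}{k\,(\omega^k-\omega^{-k})}\right).$$
We have $|\omega^k-\omega^{-k}|=2|\sin\pi k\alpha|\ge4\|k\alpha\|$. So $F$ is holomorphic in the disc $|t|<e^{-\beta}$. By (2), the series in the exponent, and hence the Taylor series of $F$, converges absolutely on the closed disc $|t|\le|c|$. Since $-\sum_{k\ge1}t^k/k=\log(1-t)$,
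$$F(t/\omega)=(1-t)\,F(\omega t)\qquad(|t|\le|c|).\tag{3}$$

For $x,y,z\in\mathbb T$ set
$$K(x,y,z)=F(cxyz)\,F\Big(\frac{cx}{yz}\Big)\,F\Big(\frac{cy}{xz}\Big)\,F\Big(\frac{cz}{xy}\Big).\tag{4}$$
This is a continuous function on $\mathbb T^3$, symmetric in $x,y,z$. Write $D_x$ and $D_y$ for $D$ acting in the variables $x$ and $y$.

**Lemma 1.** $D_xK=D_yK$.

*Proof.* Let $t_0,t_1,t_2,t_3$ be the four arguments of $F$ in (4), in order, and let $\Pi=\prod_{i=0}^3F(\omega t_i)$. Replacing $x$ by $\omega x$ multiplies $t_0,t_1$ by $\omega$ and divides $t_2,t_3$ by $\omega$. Replacing $x$ by $x/\omega$ does the opposite. By (3),
$$K(\omega x,y,z)=(1-t_2)(1-t_3)\,\Pi,\qquad K(x/\omega,y,z)=(1-t_0)(1-t_1)\,\Pi.$$
Since $t_0t_1=c^2x^2$ and $t_2t_3=c^2x^{-2}$, the choice of $c$ gives
$$\lambda+\omega x^2=\lambda(1-t_0t_1),\qquad \lambda+\omega x^{-2}=\lambda(1-t_2t_3).$$
Therefore
$$\begin{aligned}D_xK&=\lambda\Pi\,\big[(1-t_0t_1)(1-t_2)(1-t_3)+(1-t_2t_3)(1-t_0)(1-t_1)\big]\\&=\lambda\Pi\,\big[2-\sigma_1+\sigma_3-2\sigma_4\big],\end{aligned}$$
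where $\sigma_i$ is the $i$-th elementary symmetric polynomial in $t_0,\dots,t_3$. Exchanging $x$ and $y$ only exchanges $t_1$ and $t_2$, so it leaves the last expression unchanged. As $K$ is symmetric, $D_yK$ equals the same expression. ∎

**Lemma 2.** *The functions $y\mapsto K(x,y,z)$, with $x,z\in\mathbb T$, span a dense subspace of $C(\mathbb T)$.*

*Proof.* For $a\in\mathbb T$ let $G_a(y)=F(cay)F(cy/a)$. Then
$$K(x,y,z)=G_a(y)\,G_b(1/y),\qquad a=xz,\quad b=x/z,$$
and every pair $(a,b)\in\mathbb T^2$ arises in this way. Let $M$ be the closed linear span of the $G_a$ in $C(\mathbb T)$. It suffices to show that $y^j\in M$ for all $j\ge0$. Indeed, the closed span of the products $G_a(y)G_b(1/y)$ then contains $y^{j-l}$ for all $j,l\ge0$, and so contains all trigonometric polynomials.

By (3),
$$G_{\omega a}(y)=(1-cy/a)\,G_a(\omega y),\qquad G_{a/\omega}(y)=(1-cay)\,G_a(\omega y).$$
If $a\ne\pm1$, the polynomials $1-cy/a$ and $1-cay$ are linearly independent, so both $G_a(\omega y)$ and $yG_a(\omega y)$ lie in $M$. By continuity in $a$, this also holds for $a=\pm1$. Thus $M$ is invariant under the bounded operators
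$$(Rf)(y)=f(\omega y),\qquad (Sf)(y)=y\,f(\omega y).$$

The function $G_1$ is an absolutely convergent power series with constant term $1$. Since $\omega^k\neq1$ for $k\ge1$, averaging term by term shows that $\frac1N\sum_{j=0}^{N-1}R^jG_1\to1$ uniformly. So $1\in M$, and hence $S^j1=\omega^{j(j-1)/2}y^j\in M$ for all $j\ge0$. ∎

### 2.3. The commuting operators

For $z\in\mathbb T$, expand $K(\cdot,\cdot,z)$ in $L^2(\mathbb T^2)$:
$$K(x,y,z)=\sum_{m,n\in\mathbb Z}Q_z(m,n)\,e_m(x)\,e_n(y).$$
The entries of the matrix $Q_z$ are square summable, so $Q_z$ is a compact operator on $\ell^2(\mathbb Z)$. For $u\in\ell^2(\mathbb Z)$ put $\check u=\sum_nu(n)\,\overline{e_n}\in L^2(\mathbb T)$. By orthonormality,
$$\sum_m(Q_zu)(m)\,e_m(x)=\int_{\mathbb T}K(x,y,z)\,\check u(y)\,d\nu(y)\quad\text{in }L^2(\mathbb T).\tag{5}$$
These operators have three properties.

**(a)** *$Q_z$ preserves $\ell^2(s+2\mathbb Z)$ and commutes there with $H$.*

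Since $K(-x,-y,z)=K(x,y,z)$, we have $Q_z(m,n)=0$ when $m+n$ is odd. The coefficient matrices of $D_xK$ and $D_yK$ are $JQ_z$ and $Q_zJ^{\mathsf T}=Q_zJ$. They are equal by Lemma 1.

**(b)** *If $u\in\ell^2(\mathbb Z)$ and $Q_zu=0$ for all $z\in\mathbb T$, then $u=0$.*

The right side of (5) is continuous in $x$, so it vanishes for all $x,z\in\mathbb T$. Lemma 2 gives $\check u=0$.

**(c)** *If $L>2\beta$, then for all $u\in\ell^2(\mathbb Z)$ and $z\in\mathbb T$,*
$$\limsup_{|m|\to\infty}\frac{\ln|(Q_zu)(m)|}{|m|}\le-\Big(\frac L2-\beta\Big).$$

For $y,z\in\mathbb T$ and complex $x\neq0$, each argument of $F$ in (4) has modulus $e^{-L/2}|x|^{\pm1}$. This is less than $e^{-\beta}$ in the annulus $\big|\ln|x|\big|<L/2-\beta$. So the right side of (5) is holomorphic in that annulus. Its $m$-th Laurent coefficient has modulus $|(Q_zu)(m)|$, and Cauchy's estimate gives the claim.

### 2.4. Conclusion

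We now restrict all operators to $\ell^2(s+2\mathbb Z)$.

*Proof of Theorem 2.* Since $H$ is self-adjoint, (a) shows that it commutes with the compact self-adjoint operator $Q_z^*Q_z$. Each eigenspace of $Q_z^*Q_z$ with nonzero eigenvalue is finite-dimensional and $H$-invariant, so it is spanned by eigenvectors of $H$.

Suppose $u$ is orthogonal to all eigenvectors of $H$. Then $u$ is orthogonal to all these eigenspaces, so $u\in\ker Q_z^*Q_z=\ker Q_z$ for every $z$. By (b), $u=0$. Hence $H$ has an orthonormal basis of eigenvectors. ∎

*Proof of Theorem 1.* By Theorem 2, only (1) remains to be proved. Let $Hu=Eu$ with $0\ne u\in\ell^2(s+2\mathbb Z)$. By (b), there is $z$ with $Q_zu\ne0$. By (a), $Q_zu$ is also an eigenvector with eigenvalue $E$.

The eigenvalues of $H$ are simple, because the Wronskian of two $\ell^2$ solutions is constant and tends to zero. So $u$ is a multiple of $Q_zu$ and obeys the bound in (c). For $\phi(k)=u(2k+s)$ this bound reads
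$$\limsup_{|k|\to\infty}\frac{\ln|\phi(k)|}{|k|}\le-(L-2\beta),$$
which gives (1). ∎

## 3. Two complements

Neither of the following is needed for Theorem 1.

**The critical line.** Fix $|\lambda|>1$ and let $\rho=|\lambda|^{-1/2}$. Define $\alpha=[0;a_1,a_2,\dots]$ recursively by $a_{n+1}=\lceil\rho^{-q_n}/q_n\rceil$, where the $q_n$ are the denominators of its convergents. Then
$$\rho^{-q_n}\le q_{n+1}\le\rho^{-q_n}+2q_n,$$
so $\beta(\alpha)=\limsup_n q_n^{-1}\ln q_{n+1}=L/2$. For $q_n\le k<q_{n+1}$ we have $\|k\alpha\|\ge1/(2q_{n+1})$. Hence
$$\sum_{q_n\le k<q_{n+1}}\frac{\rho^k}{k\|k\alpha\|}\le\frac{2q_{n+1}\rho^{q_n}}{(1-\rho)\,q_n}=O(1/q_n).$$
Since $\sum_n1/q_n<\infty$, condition (2) holds. By Theorem 2, $H$ has pure point spectrum at every completely resonant phase, although $L=2\beta$. For the analogous line $L=\beta$ at typical phases, see [4].

**Polynomially bounded solutions.** The proof in [11] treats generalized eigenfunctions, and our argument does so too: *under the hypotheses of Theorem 1, every polynomially bounded solution of $Hu=Eu$ lies in $\ell^2$.*

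Let $u\ne0$ be such a solution. The function $K(\cdot,\cdot,z)$ is holomorphic near $\mathbb T^2$, so $|Q_z(m,n)|\le Ce^{-\eta(|m|+|n|)}$ for some $\eta>0$. Thus $Q_zu$ is well defined, decays exponentially, and solves the same equation.

For some integer $r$, the series $\check u$ defines a nonzero continuous functional on $C^r(\mathbb T)$, and (5) holds with the integral read as this pairing. The proof of Lemma 2 works unchanged in $C^r(\mathbb T)$, because the Taylor coefficients of $G_a$ now decay exponentially, uniformly in $a$. So $Q_zu\ne0$ for some $z$. The Wronskian of $u$ and $Q_zu$ is constant and tends to zero, so $u$ is a multiple of $Q_zu\in\ell^2$.
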